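# A Classification of Coherent Counterfactual Utilities

Claude

*Autonomous unpublished manuscript*

## Abstract

A counterfactual utility scores a treatment by comparing a unit's outcome with the outcome the same unit would have had otherwise. Such utilities satisfy the von Neumann–Morgenstern axioms on the potential outcome space. A trial, however, reveals only marginal distributions, and choices among marginals can cycle. We determine when this is avoidable for pairwise utilities that treat the two labels alike. Call a utility *coherent* if the strict comparisons that hold under every joint distribution of potential outcomes never form a cycle. For continuous monotone utilities, coherence is equivalent to a condition on five outcomes. It is also equivalent to the existence of couplings that make choice transitive, and the resulting ranking is unique and point identified. We then solve this condition. On an unbounded outcome scale, exactly four monotone regret functions are coherent, up to scaling: linear, hyperbolic sine, hyperbolic tangent and sign. No continuity is assumed. Every other regret function admits a three-treatment money pump in which each comparison is point identified. Among all real-analytic increasing utilities, the coherent ones are the weighted utilities and two families built from Jacobi's elliptic sine.

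## 1 Introduction

Consider a physician who has the results of a trial with several arms and needs to decide what to prescribe. Write $Y(k)$ for a patient's outcome under treatment $k$. When weighing one treatment against another, she may care how two outcomes of the same patient compare. She may ask, for instance, how many patients a switch would help and how many it would hurt. Counterfactual utilities express such concerns (Li and Pearl, 2019; Ben-Michael et al., 2024), and related criteria are now used for policy learning with many treatments (Scauda et al., 2026). Yet the trial reveals only the distribution of each $Y(k)$, which determines expected utility only in the additive case (Koch and Imai, 2025).

Whether she can use such a utility rationally is disputed. Gelman and Mikhaeil (2025) warn of money pumps, and Sawant and Stensrud (2026) exhibit an intransitive ranking of three treatments. Koch, Imai and Strzalecki (2026; KIS below) reply that expected counterfactual utility obeys the von Neumann–Morgenstern axioms on the space of all potential outcomes. They also show that intransitivity can return when preferences are projected onto marginal distributions. Since the physician acts on marginals, the practical question remains: for which utilities can she choose consistently without ever making a choice that the data prove wrong?

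Two special cases are understood. If choice must be transitive under *every* coupling of the potential outcomes, only standard expected utility survives (Bikhchandani and Segal, 2011; Lanzani, 2022; KIS, Proposition 1). If it must be transitive under the *independent* coupling, one obtains weighted utility (Chew, 1983; Fishburn, 1983). The regret function is then linear or a hyperbolic sine (Bardakhchyan and Allahverdyan, 2023). Neither case answers the question. The first guards against couplings that the physician has no evidence for, and the second imposes an untestable assumption.

In this paper, we answer it for pairwise, label-invariant utilities. We require only that comparisons valid under all couplings do not cycle (Section 3). This turns out to be equivalent to transitivity under *some* assignment of couplings. It forces treatments to be ranked by the implicit mean of Fishburn (1986), which is point identified even when expected utility is not.

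Our main results list the utilities that meet this requirement (Section 4). The table compares them with the known cases.

| Transitive under | Real-analytic utilities | Continuous regret functions, unbounded scale |
|---|---|---|
| every coupling | expected utility | linear |
| the independent coupling | weighted utility | linear, sinh |
| some coupling (this paper) | weighted utility and two elliptic families | linear, sinh, tanh |

The only discontinuous coherent regret function on an unbounded scale is the sign, which gives the probability of benefit minus the probability of harm.

These results support each side of the debate in part (Section 5). Nearly all regret functions, including the one that KIS apply to the Allais paradox, can be pumped whatever the decision maker believes about the coupling. On the other hand, the benefit-minus-harm criterion attacked by Sawant and Stensrud cannot be pumped in this way, and its logistic smoothing yields a transitive ranking.

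## 2 Examples of Identified Money Pumps

Health is scored from 0 to 6. Treatment $A$ yields 6 or 0, treatment $B$ yields 5 or 1, and treatment $C$ always yields 4.

### 2.1 Benefit and Harm with a Margin

Suppose that only differences of two or more points count as benefit or harm. One treatment is preferred to another if it benefits more patients than it harms. Let $P(Y(A)=6)=0.6$ and $P(Y(B)=5)=0.8$.

The net benefit of $A$ over $C$ is $0.6-0.4=0.2$, and that of $C$ over $B$ is $0.2$. The net benefit of $B$ over $A$ is
$$P(Y(B)=5,Y(A)=0)-P(Y(B)=1,Y(A)=6)=0.8-0.6=0.2 .$$
None of these numbers depends on the joint distribution. The physician would pay to move from $C$ to $A$, from $A$ to $B$, and from $B$ back to $C$.

### 2.2 Bell's Regret Utility

Following Bell (1982), KIS use the utility $y_k+1-\exp\{-\rho(y_k-y_{1-k})\}$ for treatment $k\in\{0,1\}$. The advantage of outcome $x$ over outcome $y$ is then $Q(x-y)$, where $Q(r)=r+2\sinh(\rho r)$.

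Take $\rho=\log2$, $P(Y(A)=6)=0.775$ and $P(Y(B)=5)=0.814$. The expected advantages of $A$ over $B$, of $B$ over $C$, and of $C$ over $A$ are about $0.031$, $0.012$ and $0.030$. Again, they are the same under every joint distribution.

## 3 Characterizing Coherent Counterfactual Utilities

### 3.1 Setup

Outcomes lie in an open interval $\mathcal Y\subseteq\mathbb R$. A *lottery* is a finitely supported distribution on $\mathcal Y$, and $\delta_m$ is the point mass at $m$. Each treatment is described by the lottery of its potential outcome. Let $\Gamma(p,q)$ denote the set of couplings of $p$ and $q$.

As in Proposition 1 of KIS, binary menus are evaluated by one counterfactual utility satisfying $\tilde u(0;x,y)=\tilde u(1;y,x)$. Choice depends only on the *contrast*
$$\varphi(x,y)=\tilde u(0;x,y)-\tilde u(1;x,y),$$
which satisfies $\varphi(x,y)=-\varphi(y,x)$. Every skew-symmetric function arises in this way.

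**Definition 1 (Identified Preference).** We write $p\rhd q$ if $\mathbb E_P[\varphi]>0$ for all $P\in\Gamma(p,q)$.

If $p\rhd q$, the marginals prove that $p$ is the better choice. A Bayesian with any prior over couplings strictly prefers $p$, and so does a maxmin decision maker. The following axiom is therefore a minimal requirement.

**Axiom 1 (No Robust Money Pump).** There are no lotteries with $p_1\rhd p_2\rhd\cdots\rhd p_n\rhd p_1$.

We call $\varphi$ *coherent* if Axiom 1 holds.

### 3.2 The Five-Point Condition

**Assumption 1 (Monotonicity).** The contrast is continuous and strictly increasing in its first argument.

Under Assumption 1, each lottery $p$ has a unique *certainty equivalent* $m(p)$, defined by
$$\sum_x p(x)\,\varphi(x,m(p))=0 .$$
This is Fishburn's (1986) implicit mean. It induces a betweenness preference (Dekel, 1986; see Bikhchandani and Segal, 2014, for another route from regret to betweenness). Note that $p\rhd\delta_m$ if and only if $m<m(p)$, and $\delta_m\rhd p$ if and only if $m>m(p)$.

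For outcomes $b<m<a$ and $d<m<c$, define
$$\Delta\psi=\psi(a,c)-\psi(a,d)-\psi(b,c)+\psi(b,d),\qquad \chi_m(x,y)=\frac{\varphi(x,y)}{\varphi(x,m)\varphi(y,m)} .$$

**Definition 2 (Five-Point Condition).** For all such $a,b,c,d,m$, there is $\lambda\in\mathbb R$ with
$$\Delta\chi_m=\lambda\,\Delta\varphi,\qquad \lambda\,\varphi(x,m)\varphi(y,m)\le1\quad\text{for }x\in\{a,b\},\ y\in\{c,d\}. \tag{1}$$

**Theorem 1 (Coherence).** *Under Assumption 1, the following are equivalent:*

1. *$\varphi$ is coherent;*
2. *there is no cycle $p\rhd q\rhd\delta_m\rhd p$ in which $p$ and $q$ have two outcomes each;*
3. *the five-point condition holds;*
4. *any two lotteries with the same certainty equivalent have a coupling $P$ with $\mathbb E_P[\varphi]=0$;*
5. *one can assign couplings $P_{pq}\in\Gamma(p,q)$, with $P_{qp}$ the transpose of $P_{pq}$, so that the relation $p\succsim q\iff\mathbb E_{P_{pq}}[\varphi]\ge0$ is transitive.*

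*Moreover, any relation as in statement 5 satisfies $p\succsim q\iff m(p)\ge m(q)$.*

The proof is given in Appendix S2.1. Statement 5 concerns the menu-dependent projection of KIS, with "every assignment of couplings" replaced by "some assignment". The couplings need not be unique, but the ranking is.

**Corollary 1 (Many Treatments).** *Let $\varphi$ be coherent and satisfy Assumption 1. From each finite menu, choose the treatments that maximize $m(p_k)$. This rule depends only on the marginals and satisfies the weak axiom of revealed preference. For each chosen treatment $k^*$, there is a single joint law with the given marginals under which $\mathbb E[\varphi(Y(k^*),Y(k))]\ge0$ for every $k$ in the menu.*

If instead $\varphi$ is incoherent, every complete transitive ranking contradicts some identified preference.

## 4 Classifying Coherent Counterfactual Utilities

### 4.1 Regret Contrasts

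We begin with the form $\varphi(x,y)=Q(x-y)$ of regret theory (Bell, 1982; Loomes and Sugden, 1982). Outcomes may be measured in any utility units, so this covers $Q(u(x)-u(y))$. Assumption 1 is not imposed.

**Theorem 2 (Four Regret Functions).** *Let $\mathcal Y$ be unbounded, and let $Q$ be odd, nondecreasing and not identically zero. The following are equivalent:*

1. *$Q(x-y)$ is coherent;*
2. *for some $\rho>0$, $Q(r)$ is a positive multiple of*
$$r,\qquad \sinh(\rho r),\qquad \tanh(\rho r),\qquad\text{or}\qquad \operatorname{sign}(r).$$

*Moreover, every other $Q$ admits a cycle of three two-outcome lotteries in which each of the three expected contrasts is the same under all couplings.*

The proof is given in Appendix S2.3.

The coherence of the hyperbolic tangent has a short explanation. Let $m(p)=m(q)=m$, and put $s(x)=\tanh\{\rho(x-m)\}$. Then $s$ has mean zero under both lotteries, and
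$$\tanh\{\rho(x-y)\}=\frac{s(x)-s(y)}{1-s(x)s(y)} .$$
Hence $P(x,y)=p(x)q(y)\{1-s(x)s(y)\}$ is a coupling, of the type studied by Sarmanov (1966). The expected contrast under it is $\mathbb E_p[s]-\mathbb E_q[s]=0$, and Theorem 1 applies. The independent coupling would not work here.

### 4.2 Bounded Outcome Scales

More solutions appear when $\mathcal Y$ has finite length. For real $\alpha$ and $\kappa$, let $Q_{\alpha,\kappa}$ be the maximal solution of
$$Q''=\alpha Q+2\kappa Q^3,\qquad Q(0)=0,\qquad Q'(0)=1 .$$
It is odd and satisfies $Q'^2=1+\alpha Q^2+\kappa Q^4$. It is a rescaled Jacobi elliptic sine, with possibly complex or degenerate modulus. Special cases include $r$, $\sinh$, $\sin$, $\tanh$ and $\tan$.

Let $L_0(\alpha,\kappa)\in(0,\infty]$ be the largest $L$ such that $Q=Q_{\alpha,\kappa}$ exists and has $Q'>0$ on $[0,L)$. Write $\langle F\rangle=\int_b^a\int_d^cF(x-y)\,dy\,dx$. Let $L^*(\alpha,\kappa)$ be the supremum of those $L\le L_0$ for which the following holds. For all $b<m<a$ and $d<m<c$ in $(0,L)$, some $\lambda$ satisfies
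$$\lambda\langle Q''\rangle=-\kappa\langle (Q^2)'\rangle,\qquad \lambda\,Q(x-m)Q(y-m)\le1\quad\text{for }x\in\{a,b\},\ y\in\{c,d\}. \tag{2}$$

**Proposition 1 (Elliptic Regret).** *On an interval of length $L\le L_0$, the contrast $Q_{\alpha,\kappa}(x-y)$ is coherent if and only if $L\le L^*$. We always have $L^*>0$. If $\kappa=0$ or $\alpha^2\ge4\kappa>0$, then $L^*=L_0$.*

**Theorem 3 (Regret on a Bounded Scale).** *Let $\mathcal Y$ have length $L<\infty$, and let $Q$ be odd, nondecreasing and positive on $(0,L)$. The following are equivalent:*

1. *$Q(x-y)$ is coherent;*
2. *$Q$ is a positive multiple of $\operatorname{sign}$, or of some $Q_{\alpha,\kappa}$ with $L\le L^*(\alpha,\kappa)$.*

The proofs are given in Appendices S2.2 and S2.3.

### 4.3 General Contrasts

We now allow the contrast to depend on both outcomes in any real-analytic way.

**Theorem 4 (Classification).** *Let $\varphi$ be real-analytic on $\mathcal Y^2$, with $\partial_1\varphi>0$. The following are equivalent:*

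1. *$\varphi$ is coherent;*
2. *there are analytic functions $u$ on $\mathcal Y$ and $w$ on $u(\mathcal Y)$, with $u'>0$ and $w>0$, such that*
$$\varphi(x,y)=w(u(x))\,w(u(y))\,Q(u(x)-u(y))$$
*and one of the following holds:*

   *(a) $Q(r)=r$, and $w$ is arbitrary;*

   *(b) $Q=Q_{\alpha,\kappa}$ with $\kappa\ne0$, $w$ is constant, and $u(\mathcal Y)$ has length at most $L^*(\alpha,\kappa)$;*

   *(c) $Q=Q_{\alpha,\kappa}$ with $\kappa\neq0$, $w$ is nonconstant, and for some $\eta\ne0$ and all $s,t\in u(\mathcal Y)$,*
$$w'^2=\eta+\alpha w^2+\frac\kappa\eta w^4,\qquad \frac\kappa\eta\,w(s)^2Q(s-t)^2\le1 .$$

The proof is given in Appendix S2.4. Family (a) is weighted utility, and it includes the hyperbolic sine. Families (b) and (c) have only finitely many parameters beyond the outcome scale $u$. An elementary member of (c) is $\tanh(x)\tanh(y)\tanh(x-y)$ on $\mathcal Y=(1,2)$.

The rigidity has a simple source. For special pairs of two-point supports, the expected contrast does not depend on the coupling. On those supports no choice of coupling can repair a cycle, so the contrast must satisfy a functional equation.

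Elliptic functions solve other functional equations of addition type (Braden and Buchstaber, 1997; Bobenko and Suris, 2019). Reducing such equations to differential equations is a standard technique, as is improving the regularity of their solutions (Járai, 2005). To our knowledge, their connection to coherent choice is new.

## 5 Revisiting the Debate

### 5.1 Regret

Bell's function $r+2\sinh(\rho r)$ is not on the list in Theorem 2. A pump like that of Section 2.2 therefore exists for every $\rho>0$. Deleting the linear term restores coherence, and the resulting model can still accommodate the Allais paradox (Bardakhchyan and Allahverdyan, 2023). Power functions $\operatorname{sign}(r)|r|^\beta$ with $\beta>0$ are coherent only for $\beta=1$.

### 5.2 Benefit and Harm

By Theorem 2, strict identified comparisons of benefit with harm never cycle. They also respect medians. Suppose that some median of $p$ lies below some median of $q$. Then a coupling can make $p$ lose with probability at least $1/2$, so $p\rhd q$ fails.

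The example of Sawant and Stensrud (KIS, Example 5) has
$$p_A=\tfrac16\delta_1+\tfrac56\delta_4,\qquad p_B=\tfrac12\delta_2+\tfrac12\delta_5,\qquad p_C=\tfrac56\delta_3+\tfrac16\delta_6 .$$
Two of its three comparisons are only weak. Theorem 2 shows that no example can make all of them strict under all couplings.

Under $\tanh(\rho r)$, the intransitivity disappears. Concavity gives $5\tanh(\rho/2)>\tanh(5\rho/2)$, so $m(p_A)>3.5$. By symmetry, $m(p_A)>m(p_B)>m(p_C)$ for every $\rho>0$.

The form of smoothing matters. On an unbounded scale, the only coherent bounded regret functions are the sign and the hyperbolic tangent. Fixed margins, truncated differences and probit smoothing all admit identified pumps. The hyperbolic tangent is the win probability minus the loss probability in a Bradley–Terry model. Its certainty equivalent is the logistic M-functional of location.

### 5.3 Do No Harm

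Suppose that a switch from an incumbent outcome $y$ to a new outcome $x$ is scored by $\psi(x,y)$, which need not be skew-symmetric. If $\psi\le\varphi$ for a coherent $\varphi$, then switches that are profitable under all couplings cannot cycle, since such a cycle would also be one for $\varphi$.

This covers $\psi=\beta_1\mathbf 1\{x>y\}-\beta_2\mathbf 1\{x<y\}$ whenever $0<\beta_1\le\beta_2$. In particular, it covers the Russian roulette utility of Gelman and Mikhaeil when the incumbent is labeled 0.

## 6 Concluding Remarks

Coherence on the potential outcome space places no restriction on a counterfactual utility. Coherence of choices based on trial data restricts it severely, but leaves more than expected or weighted utility. For the continuous utilities that remain, the decision maker can rank any number of treatments without committing to a joint law.

The results have limits. Theorem 4 assumes analyticity, and for merely continuous contrasts outside the regret form we have only the test in Theorem 1. The classifications use a continuum of possible outcomes, so a fixed finite outcome set may admit more coherent contrasts. Finally, couplings are assigned menu by menu, as in KIS. We do not claim that they are the margins of one joint law beyond what Corollary 1 states.

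## References

Bardakhchyan, V. G. and Allahverdyan, A. E. (2023). Regret theory, Allais' paradox, and Savage's omelet. arXiv:2301.02447.

Bell, D. E. (1982). Regret in decision making under uncertainty. *Operations Research* 30, 961–981.

Ben-Michael, E., Imai, K. and Jiang, Z. (2024). Policy learning with asymmetric counterfactual utilities. *Journal of the American Statistical Association* 119.

Bikhchandani, S. and Segal, U. (2011). Transitive regret. *Theoretical Economics* 6, 95–108.

Bikhchandani, S. and Segal, U. (2014). Transitive regret over statistically independent lotteries. *Journal of Economic Theory* 152, 237–248.

Bobenko, A. I. and Suris, Y. B. (2019). Linear integrable systems on quad-graphs. arXiv:1911.03252.

Braden, H. W. and Buchstaber, V. M. (1997). The general analytic solution of a functional equation of addition type. *SIAM Journal on Mathematical Analysis* 28, 903–923.

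Chew, S. H. (1983). A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox. *Econometrica* 51, 1065–1092.

Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom. *Journal of Economic Theory* 40, 304–318.

DLMF. *NIST Digital Library of Mathematical Functions*, Section 22.8.

Fishburn, P. C. (1983). Transitive measurable utility. *Journal of Economic Theory* 31, 293–317.

Fishburn, P. C. (1986). Implicit mean value and certainty equivalence. *Econometrica* 54, 1197–1206.

Gelman, A. and Mikhaeil, J. M. (2025). Russian roulette: The need for stochastic potential outcomes when utilities depend on counterfactuals. *Biometrika*.

Járai, A. (2005). *Regularity Properties of Functional Equations in Several Variables*. Springer.

Koch, B. and Imai, K. (2025). Statistical decision theory with counterfactual loss. Preprint.

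Koch, B., Imai, K. and Strzalecki, T. (2026). An axiomatic foundation for decisions with counterfactual utility. arXiv:2605.05521.

Lanzani, G. (2022). Correlation made simple: Applications to salience and regret theory. *Quarterly Journal of Economics* 137, 959–987.

Li, A. and Pearl, J. (2019). Unit selection based on counterfactual logic. *Proceedings of IJCAI*.

Loomes, G. and Sugden, R. (1982). Regret theory: An alternative theory of rational choice under uncertainty. *Economic Journal* 92, 805–824.

Sarmanov, O. V. (1966). Generalized normal correlation and two-dimensional Fréchet classes. *Soviet Mathematics Doklady* 7, 596–599.

Sawant, A. and Stensrud, M. J. (2026). Counterfactual harm: A counter-argument. Preprint.

Scauda, M., Freidling, T. and Zhao, Q. (2026). Counterfactual optimization of policy interventions: Lexical ordering and leapfrogging. arXiv:2608.20505.

---

# Supplementary Appendix

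## S1 Two Lemmas

**Lemma S1 (Addition Formula).** *Let $w''=\alpha w+2\gamma w^3$, so that $w'^2=\eta+\alpha w^2+\gamma w^4$ for a constant $\eta$. Let $Q=Q_{\alpha,\gamma\eta}$. Wherever the terms are defined,*
$$\{1-\gamma w(t)^2Q(r)^2\}\,w(t+r)=w(t)Q'(r)+w'(t)Q(r). \tag{S1}$$

*Proof.* For generic complex parameters, $w=\sqrt\eta\,Q(\cdot-t_0)$ and $Q(r)=\operatorname{sn}(\rho r,k)/\rho$, where $\rho^2(1+k^2)=-\alpha$ and $\rho^4k^2=\gamma\eta$. Then (S1) is the classical addition theorem for $\operatorname{sn}$ (DLMF 22.8.1). Both sides are analytic in $r$, $\alpha$, $\gamma$, $w(t)$ and $w'(t)$, so it holds in general. ∎

In particular, (S1) holds for $w=Q_{\alpha,\kappa}$, with $\eta=1$ and $\gamma=\kappa$.

Now suppose that $\varphi(x,y)=w(x)w(y)Q(x-y)$, where $Q=Q_{\alpha,\kappa}$ and $w$ is any positive function. Then $\chi_m(x,y)=Q(x-y)/\{w(m)^2Q(x-m)Q(y-m)\}$. Differentiating in $y$ and applying (S1) to $Q((x-y)+(y-m))$ gives
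$$\partial_2\chi_m(x,y)=\frac{\kappa Q(x-y)^2-Q(y-m)^{-2}}{w(m)^2}. \tag{S2}$$

**Lemma S2 (Third-Order Term).** *Let $w$ be smooth and positive on an interval. Suppose that for a dense set of $t$, as $\varepsilon\downarrow0$,*
$$\frac{w(t+\varepsilon)-w(t-\varepsilon)}{w(t+\varepsilon)+w(t-\varepsilon)}=\frac{w'(t)}{w(t)}\Big(\varepsilon-\frac\alpha3\varepsilon^3\Big)+o(\varepsilon^3).$$
*Then $w''=\alpha w+2\gamma w^3$ for a constant $\gamma$.*

*Proof.* The coefficient of $\varepsilon^3$ gives $ww'''-3w'w''+2\alpha ww'=0$ on a dense set, and hence everywhere. This says that $(w''/w^3-\alpha/w^2)'=0$. ∎

## S2 Mathematical Proofs

### S2.1 Proofs of Theorem 1 and Corollary 1

Fix $b<m<a$ and $d<m<c$, and put $f=\varphi(\cdot,m)$. Let $p$ and $q$ be the lotteries on $\{a,b\}$ and $\{c,d\}$ with certainty equivalent $m$. They satisfy
$$\pi_p:=p(a)f(a)=-p(b)f(b)>0,\qquad \pi_q:=q(c)f(c)=-q(d)f(d)>0 .$$
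The real $2\times2$ tables with margins $p$ and $q$ form the line
$$P_\lambda(x,y)=p(x)q(y)\{1-\lambda f(x)f(y)\},\qquad\lambda\in\mathbb R .$$
The table $P_\lambda$ is a coupling exactly when the inequalities in (1) hold. Furthermore,
$$\mathbb E_{P_\lambda}[\varphi]=\pi_p\pi_q(\Delta\chi_m-\lambda\Delta\varphi).$$
Thus the five-point condition is statement 4 restricted to two-outcome lotteries.

**1 ⇒ 2.** This is immediate.

**2 ⇒ 3.** Suppose that (1) fails. The values of $\mathbb E_P[\varphi]$ over $\Gamma(p,q)$ form an interval that omits zero. After exchanging $p$ and $q$ if necessary, $p\rhd q$. The two extreme couplings depend continuously on the margins, so $p\rhd q$ persists when we lower $p(a)$ and raise $q(c)$ slightly. Then $m(p)<m<m(q)$, and so $p\rhd q\rhd\delta_m\rhd p$.

**3 ⇒ 4.** A lottery with certainty equivalent $m$ is a finite mixture of $\delta_m$ and two-outcome lotteries with certainty equivalent $m$. To see this, pair an atom above $m$ with one below it, remove the largest possible multiple of the corresponding two-outcome lottery, and repeat.

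Decompose both lotteries in this way. Each pair of components has a coupling with expected contrast zero, either by (1) or because one component is $\delta_m$. Mix these couplings with product weights.

**4 ⇒ 5.** It suffices to find a coupling with positive expected contrast whenever $m(p)>m(q)=t$. Let $X\sim p$, and let $\bar x>t$ be its largest value. The function $z\mapsto\mathbb E[\varphi(\min\{X,z\},t)]$ is continuous, nonpositive at $t$ and positive at $\bar x$. It therefore vanishes at some $z\in[t,\bar x)$.

Then $X'=\min\{X,z\}$ has certainty equivalent $t$. Couple $X'$ with $Y\sim q$ so that $\mathbb E[\varphi(X',Y)]=0$, and draw $X$ from its conditional law given $X'$. Strict monotonicity gives $\mathbb E[\varphi(X,Y)]>0$.

Assign these couplings when certainty equivalents differ, those from statement 4 when they agree, and the diagonal coupling when $p=q$. The resulting relation is represented by $m(\cdot)$.

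**5 ⇒ 1.** If $p\rhd q$, then $p\succ q$. A complete transitive relation has no strict cycle.

For the last claim, a lottery has only one coupling with a point mass. Hence $p\sim\delta_{m(p)}$, and $\delta_s\succsim\delta_t$ if and only if $s\ge t$. Transitivity then determines the relation.

The rule in Corollary 1 maximizes a fixed function, so it satisfies the weak axiom. To construct the joint law, draw $Y(k^*)$ first. Then draw the other outcomes conditionally independently, using the couplings $P_{p_{k^*}p_k}$. ∎

### S2.2 Proof of Proposition 1

Let $\varphi(x,y)=Q(x-y)$ with $Q=Q_{\alpha,\kappa}$. Then $\Delta\varphi=-\langle Q''\rangle$.

The function $y\mapsto\chi_m(a,y)-\chi_m(b,y)$ has a removable singularity at $m$. By (S2), its derivative is $\kappa\{Q(a-y)^2-Q(b-y)^2\}$. Therefore $\Delta\chi_m=\kappa\langle(Q^2)'\rangle$, and condition (1) becomes (2).

Condition (2) is translation invariant and involves only five points at a time. The first claim thus follows from Theorem 1. If $\kappa=0$, the choice $\lambda=0$ shows that $L^*=L_0$. Assume from now on that $\kappa\ne0$.

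Put $e=(a+b-c-d)/2$. The convolution $\nu$ of the indicators of $[b,a]$ and $[-c,-d]$ is symmetric and unimodal about $e$. For odd $F$,
$$\langle F\rangle=\int_0^LF(r)\{\nu(r)-\nu(-r)\}\,dr .$$
If $e=0$, the weight in braces vanishes and $\lambda=0$ works. Otherwise the weight has one sign and is not identically zero. Since $(Q^2)'>0$ on $(0,L)$, the ratio $\langle Q''\rangle/\langle(Q^2)'\rangle$ is then a weighted average of
$$\frac{Q''}{(Q^2)'}=\frac{\alpha+2\kappa Q^2}{2Q'}$$
over $(0,L)$. Note also that $(\alpha+2\kappa Q^2)^2=\alpha^2-4\kappa+4\kappa Q'^2$.

*Case $\kappa>0$ and $\alpha\le-2\sqrt\kappa$.* On $[0,L_0)$, $Q^2$ stays below the smaller root of $1+\alpha z+\kappa z^2$, which is at most $\kappa^{-1/2}$. Hence $\alpha+2\kappa Q^2\le-2\sqrt\kappa\,Q'$, and so $0<\lambda\le\sqrt\kappa$. Since $Q^2\le\kappa^{-1/2}$, the inequalities in (2) hold.

*Case $\kappa>0$ and $\alpha\ge2\sqrt\kappa$.* Now $\alpha+2\kappa Q^2\ge2\sqrt\kappa\,Q'$, and so $-\sqrt\kappa\le\lambda<0$. Only pairs $x,y$ on opposite sides of $m$ matter. For these, $s=|x-m|$ and $t=|y-m|$ satisfy $s+t<L$. By (S1),
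$$\{1-\kappa Q(s)^2Q(t)^2\}Q(s+t)=Q(s)Q'(t)+Q'(s)Q(t)>0 .$$
Thus $\sqrt\kappa\,Q(s)Q(t)<1$, as required.

*Short intervals.* Let $L\to0$. If $\alpha\ne0$, the weighted average tends uniformly to $\alpha/2$. Then $\lambda$ stays bounded while $Q(x-m)Q(y-m)\to0$, so (2) holds.

If $\alpha=0$, put $h_1=(a-b)/2$ and $h_2=(c-d)/2$. Uniformly over configurations with $e\neq0$,
$$\lambda=-\frac{\langle QQ'\rangle}{\langle Q^3\rangle}=-\{1+o(1)\}\frac{\langle r\rangle}{\langle r^3\rangle}=-\frac{1+o(1)}{e^2+h_1^2+h_2^2}.$$
For $x$ and $y$ on opposite sides of $m$,
$$|x-m|\,|y-m|\le\tfrac14(|e|+h_1+h_2)^2\le\tfrac34(e^2+h_1^2+h_2^2).$$
So (2) holds for small $L$ in this case as well. ∎

### S2.3 Proofs of Theorems 2 and 3

Let $L\le\infty$ be the length of $\mathcal Y$.

**Sufficiency.** Proposition 1 covers $Q_{\alpha,\kappa}$. This includes $r$, $\sinh$ and $\tanh$, for which $L^*=\infty$. A cycle for $\operatorname{sign}$ involves finitely many outcomes. On these, $\tanh(\rho r)\to\operatorname{sign}(r)$ uniformly as $\rho\to\infty$. It would therefore also be a cycle for some $\tanh(\rho r)$, which is impossible.

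**Necessity.** Suppose that $Q(x-y)$ is coherent.

*Step 1: A functional equation.* For $0<c<a<L/2$ with $Q(a+c)>0$, put
$$R(c,a)=\frac{Q(a+c)-Q(a-c)}{Q(a+c)+Q(a-c)}\in[0,1].$$
Translate $\mathcal Y$ so that it contains $\pm a$. For $X\in\{\pm a\}$ and $Y\in\{\pm c\}$,
$$Q(X-Y)=\tfrac12\{Q(a+c)+Q(a-c)\}\{\operatorname{sign}X-R(c,a)\operatorname{sign}Y\}.$$
The expected contrast is thus the same under all couplings. It has the sign of $\xi-R(c,a)\theta$, where $\xi=\mathbb E[\operatorname{sign}X]$ and $\theta=\mathbb E[\operatorname{sign}Y]$.

Let $0<m<c$ with $Q(c+m)>0$, and let $Z\in\{\pm m\}$ have $\mathbb E[\operatorname{sign}Z]=1/2$. Suppose that $R(m,a)>R(m,c)R(c,a)$. Choose $\theta$ slightly above $R(m,c)/2$, and choose $\xi$ strictly between $R(c,a)\theta$ and $R(m,a)/2$. Then $X\rhd Y\rhd Z\rhd X$. The opposite inequality gives the opposite cycle. Hence
$$R(m,a)=R(m,c)\,R(c,a). \tag{S3}$$
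The rest of the proof of Theorem 2 uses only (S3), which establishes its last claim.

*Step 2: Degenerate cases.* In Theorem 2, suppose that $r_0=\inf\{r>0:Q(r)>0\}$ is positive. Then $R(m,c)=1$ whenever $r_0/2<m<c<m+r_0$. Repeated use of (S3) gives $R(m,a)=1$ for all $a>m>r_0/2$. This means that $Q(a-m)=0$ for all such $a$ and $m$, a contradiction. So $Q>0$ on $(0,L)$ in both theorems, and $R<1$.

Next suppose that $R(m,a)=0$ for some $m<a$. Bisection and (S3) give nested intervals $[m_n,a_n]$, shrinking to a point $t>0$, with $R(m_n,a_n)=0$. Then $Q$ is constant on each $[a_n-m_n,a_n+m_n]$, and hence on $(0,2t)$.

Let $(0,s)$ be the largest initial interval on which $Q$ is constant. If $s<L$, choose $m<c<s/2<a<L/2$ with $a-m<s<a+m$. Then $R(m,c)=0$, so $R(m,a)=0$, and $Q$ is constant beyond $s$. This is a contradiction. Thus $s=L$, and $Q$ is a multiple of $\operatorname{sign}$.

*Step 3: Regularity.* We may now assume that $0<R<1$. By (S3), $R(m,a)=g(m)/g(a)$ for a positive function $g$ on $(0,L/2)$. With $\ell=\log Q$, this reads
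$$\tanh\frac{\ell(a+m)-\ell(a-m)}2=\frac{g(m)}{g(a)},\qquad 0<m<a<L/2. \tag{S4}$$

The monotone function $\ell$ is differentiable almost everywhere. Given $a_0$, choose $m<a_0$ so that $\ell$ is differentiable at both $a_0\pm m$. Then (S4) shows that $g$ is differentiable at $a_0$.

Given $x\in(0,L)$, fix $0<y<\min\{x,L-x\}$. By (S4),
$$\ell(x)=\ell(y)+2\operatorname{artanh}\frac{g((x-y)/2)}{g((x+y)/2)}, \tag{S5}$$
and the same formula holds near $x$. So $\ell$ is differentiable everywhere.

Divide (S4) by $m$ and let $m\downarrow0$. We find that $\lim g(m)/m=g(a)\ell'(a)$ for every $a$. This constant is positive, because $\ell$ is not constant on $(0,L/2)$. Rescale $g$ so that $\ell'=1/g$ on $(0,L/2)$.

If $\ell$ is $C^j$ on $(0,L/2)$, then so is $g$, by (S4) with small $m$. Then $\ell$ is $C^{j+1}$. Hence both functions are smooth there.

*Step 4: The differential equation.* We now have $R(m,a)=g(m)Q'(a)/Q(a)$. For fixed $a$, the left side extends to a smooth odd function of $m$ near zero. Therefore $g(m)=m-\alpha m^3/3+O(m^5)$ for some $\alpha$. By Lemma S2, $Q''=\alpha Q+2\gamma Q^3$ on $(0,L/2)$.

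Since $\ell'(m)=1/m+O(m)$, both $Q(m)/m$ and $Q'(m)=Q(m)/g(m)$ tend to the same positive limit as $m\downarrow0$. Dividing $Q$ by this limit gives $Q=Q_{\alpha,\kappa}$ on $(0,L/2)$ for some $\kappa$. Then $g=Q/Q'$ is analytic, and (S5) shows that $Q$ is analytic on $(0,L)$. So $Q=Q_{\alpha,\kappa}$ on all of $(0,L)$.

A solution of this equation is symmetric about any zero of its derivative. Monotonicity therefore gives $L\le L_0$. Proposition 1 now yields Theorem 3.

*Step 5: The unbounded case.* Let $L=\infty$. If $\kappa=0$, monotonicity forces $\alpha\ge0$, which gives $r$ or $\sinh$.

If $\kappa\neq0$, then $Q$ is bounded. Indeed, for $\kappa<0$ the quartic $1+\alpha Q^2+\kappa Q^4$ would otherwise become negative, and for $\kappa>0$ the solution would blow up at a finite point. So $Q$ increases to a finite limit $\bar Q$, and $Q'$ and $Q''$ tend to zero. Hence $\bar Q$ is a double root of the quartic. This gives $Q'=1-Q^2/\bar Q^2$, that is, $Q(r)=\bar Q\tanh(r/\bar Q)$. ∎

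### S2.4 Proof of Theorem 4

Coherence is unaffected by increasing changes of the outcome scale, and we use such changes freely.

#### Coherence within each family

Take $u$ to be the identity. In family (a), $\chi_m$ is a function of $x$ plus a function of $y$, so (1) holds with $\lambda=0$. Family (b) is covered by Proposition 1.

For family (c), assume the differential equation for $w$. We show that coherence is equivalent to the stated inequality. Put $\gamma=\kappa/\eta$ and $\lambda_m=\gamma/w(m)^2$.

We have $\partial_2\varphi(x,y)=w(x)\{w'(y)Q(r)-w(y)Q'(r)\}$, where $r=x-y$. Apply (S1) to $w(x)=w(y+r)$, and use the identity
$$w'^2Q^2-w^2Q'^2=(\eta Q^2-w^2)(1-\gamma w^2Q^2),$$
in which $w$ is evaluated at $y$ and $Q$ at $r$. Cancelling the last factor, by analyticity, gives
$$\partial_2\varphi(x,y)=\eta\,Q(x-y)^2-w(y)^2. \tag{S6}$$

Combining (S2) and (S6),
$$\partial_2(\chi_m-\lambda_m\varphi)(x,y)=\frac{\gamma w(y)^2-Q(y-m)^{-2}}{w(m)^2}=A'(y),\qquad A(y)=\frac{w(y)}{w(m)^3Q(y-m)} .$$
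The last equality is (S1) with $t=y$ and $r=m-y$. Integrating from the diagonal gives $\chi_m-\lambda_m\varphi=A(y)-A(x)$ for $x,y>m$. Equivalently,
$$w(m)\,Q(x-y)\,h_m(x,y)=w(y)Q(x-m)-w(x)Q(y-m), \tag{S7}$$
where
$$h_m(x,y)=1-\lambda_m\varphi(x,m)\varphi(y,m)=1-\gamma\,w(x)w(y)Q(x-m)Q(y-m).$$
By analyticity, (S7) holds for all $x$ and $y$. Hence $\Delta\chi_m=\lambda_m\Delta\varphi$ in every configuration.

By (S6), $\Delta\varphi=\eta\langle(Q^2)'\rangle$, which is nonzero on a dense set of configurations. So the five-point condition holds if and only if $h_m(x,y)\ge0$ for all $x,y,m$.

If $x$ and $y$ lie on opposite sides of $m$, this follows from (S7), because $Q(r)$ has the sign of $r$. For $x$ and $y$ on the same side, it is automatic if $\gamma<0$. If $\gamma>0$, it is equivalent to $\gamma w(x)^2Q(x-m)^2\le1$ for all $x$ and $m$. This is the inequality in (c).

#### Every coherent contrast has one of the three forms

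Let $\varphi$ be coherent. If $\partial_1\partial_2\varphi\equiv0$, then $\varphi(x,y)=u(x)-u(y)$, which is in family (a). Assume otherwise.

Rescale outcomes so that $\partial_1\varphi(x,x)=1$. With $r=x-y$, skew-symmetry gives
$$\varphi(x,y)=r+\tfrac16v\big(\tfrac{x+y}2\big)r^3+O(r^5)$$
for an analytic function $v$. It follows that $\partial_1^2\varphi-v(x)\varphi=O(r^3)$. Since $\varphi/r$ never vanishes, the function
$$K(x,y)=\frac{\partial_1^2\varphi(x,y)-v(x)\varphi(x,y)}{\varphi(x,y)^3}$$
is analytic on $\mathcal Y^2$.

*Step 1: Local reflections.* For $b<a$, put
$$N(y)=\varphi(a,y)-\varphi(b,y)>0,\qquad G(y)=\varphi(y,b)/N(y).$$
On $(b,a)$ we have $G/(1-G)=\varphi(y,b)/\varphi(a,y)$, so $G'>0$ there.

Every subinterval of $\mathcal Y$ contains a pair $b<a$ for which $N$ is nonconstant, since otherwise $\partial_1\partial_2\varphi\equiv0$ by analyticity. As $N(a)=N(b)$, the function $N$ then has a strict local extremum $t\in(b,a)$. The set $T$ of all points $t$ obtained in this way is dense.

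Near such a point, $N-N(t)=\pm z^{2j}$ for an analytic local coordinate $z$ and an integer $j\ge1$. The map $z\mapsto-z$ defines an analytic involution $\sigma$ with $N\circ\sigma=N$ and
$$\sigma(t+\varepsilon)=t-\varepsilon+\beta\varepsilon^2+O(\varepsilon^3).$$

Take $c>t$ close to $t$, put $d=\sigma c$, and let $d<m<c$. Let $X\in\{a,b\}$ and $Y\in\{c,d\}$ have certainty equivalent $m$. Then $P(X=a)=G(m)$, and
$$\mathbb E[\varphi(X,y)]=N(y)\{G(m)-G(y)\}.$$
Since $\Delta\varphi=N(c)-N(d)=0$, all couplings give the same expected contrast. By Theorem 1, this value is zero. Evaluating it under independence gives $\mathbb E[G(Y)]=G(m)$, that is,
$$\varphi(c,m)\{G(d)-G(m)\}=\varphi(d,m)\{G(c)-G(m)\}.$$
By analyticity, this identity holds for all $m\in\mathcal Y$.

Consequently, the symmetric function $H(x,y)=\varphi(x,y)/\{G(x)-G(y)\}$ satisfies $H(\sigma x,y)=H(x,y)$. It is analytic and nonzero near $(t,t)$, and also near $(t,m)$ whenever $G(m)\neq G(t)$. For such $m$, and for $x,y$ near $t$,
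$$\chi_m(x,y)=\Big\{\frac1{G(y)-G(m)}-\frac1{G(x)-G(m)}\Big\}\frac{H(x,y)}{H(x,m)H(y,m)} .$$

The last factor is $\sigma$-invariant in each variable. Because $\sigma'(t)=-1$, its derivative in $y$ vanishes at $y=t$. The same is true of $H(x,y)$ in $\varphi=\{G(x)-G(y)\}H(x,y)$. We conclude that
$$x\mapsto\partial_2\chi_m(x,t)\quad\text{and}\quad x\mapsto\partial_2\varphi(x,t)\quad\text{are }\sigma\text{-invariant near }t. \tag{S8}$$

*Step 2: $K$ has rank at most one.* Put $F=1/\varphi(\cdot,m)$, so that $\chi_m(x,y)=F(x)F(y)\varphi(x,y)$. Direct differentiation gives, for $x\neq m$,
$$\partial_1^2\partial_2\chi_m(x,x)=2F'^2-FF''-vF^2=K(x,m).$$
By skew-symmetry, $\partial_1\partial_2\chi_m$ and $\partial_1^2\partial_2^2\chi_m$ vanish on the diagonal. Therefore $n(x)=\partial_2\chi_m(x,t)$ satisfies
$$n'(t)=0,\qquad n''(t)=K(t,m),\qquad n'''(t)=\partial_1K(t,m).$$

Comparing cubic terms in $n\circ\sigma=n$ gives $\partial_1K(t,m)=-3\beta K(t,m)$. By continuity this holds for all $m$, and $\beta$ does not depend on $m$.

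It follows that the Wronskian of $K(\cdot,m)$ and $K(\cdot,m')$ vanishes on $T$, and hence identically, for all $m$ and $m'$. Analytic functions with zero Wronskian are linearly dependent. So $K(x,y)=k(x)\mu(y)$ for analytic functions $k$ and $\mu$.

Suppose that $K\equiv0$. Then $\varphi(x,y)=B_1(x)B_2(y)-B_2(x)B_1(y)$, where $B_1,B_2$ solve $B''=vB$ and $B_1'B_2-B_1B_2'=1$. Since $\varphi$ vanishes only on the diagonal, the vectors $(B_1,B_2)$ at distinct points are never parallel. Their polar angle therefore ranges over an open interval of length at most $\pi$. After a rotation, $B_2>0$. Taking $u=B_1/B_2$ and $w\circ u=B_2$ gives family (a).

*Step 3: The elliptic form.* Now let $K\not\equiv0$. By skew-symmetry,
$$\partial_1^2\varphi=v(x)\varphi+k(x)\mu(y)\varphi^3,\qquad \partial_2^2\varphi=v(y)\varphi+k(y)\mu(x)\varphi^3 .$$
Apply $\partial_2^2$ to the first equation and $\partial_1^2$ to the second, and subtract. The difference $v(x)\partial_2^2\varphi-v(y)\partial_1^2\varphi$ is $O(r^3)$. Also $\partial_1\varphi=1+O(r^2)$ and $\partial_2\varphi=-1+O(r^2)$. We obtain
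$$6r\{k(x)\mu(y)-k(y)\mu(x)\}-6r^2\{k(x)\mu'(y)+k(y)\mu'(x)\}=O(r^3).$$
The coefficient of $r^2$ gives $k'\mu=3k\mu'$.

Let $J$ be a component of $\{\mu\ne0\}$. Change the signs of $k$ and $\mu$ if necessary so that $\mu>0$ on $J$. Then $k=2\kappa\mu^3$ on $J$, with $\kappa\ne0$. Define $u$, $W$ and $S$ on $J$ by
$$u'=\mu,\qquad W=\mu^{-1/2},\qquad \varphi(x,y)=W(x)W(y)\,S(u(x),u(y)).$$
Since $2W'\mu+W\mu'=0$, the two equations become
$$\partial_1^2S(s,t)=\alpha(s)S+2\kappa S^3,\qquad\partial_2^2S(s,t)=\alpha(t)S+2\kappa S^3,$$
where $\alpha\circ u=(v-W''/W)/\mu^2$. Moreover, $S$ is skew-symmetric and $\partial_1S(s,s)=1$.

Cross-differentiating again and dividing by $4\kappa S$ gives
$$3\{(\partial_2S)^2-(\partial_1S)^2\}=S^2\{\alpha(s)-\alpha(t)\}.$$
Now put $r=s-t$, so that $S=r+\frac16\alpha(\frac{s+t}2)r^3+O(r^5)$. The left side is $-\alpha'r^3+O(r^4)$, and the right side is $\alpha'r^3+O(r^4)$. Thus $\alpha$ is constant. Uniqueness for the initial value problem gives $S(s,t)=Q_{\alpha,\kappa}(s-t)$.

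Suppose that $J$ had an endpoint $x_0\in\mathcal Y$. As $x\to x_0$, we would have $W(x)\to\infty$, while $u(x)$ would tend to a finite limit. For fixed $y\in J$ close to $x_0$, this would make $\varphi(x,y)$ unbounded, which is impossible. Hence $J=\mathcal Y$.

*Step 4: The weight.* Use $u$ as the outcome scale, and define $w$ by $W=w\circ u$. Then $\varphi(x,y)=w(x)w(y)Q(x-y)$, where $Q=Q_{\alpha,\kappa}$. Property (S8) is unaffected by this change of scale.

Let $t\in T$. By (S2), (S8) and $\kappa\ne0$, the function $Q(x-t)^2$ is $\sigma$-invariant. Therefore $\sigma x=2t-x$.

By (S8) again, $\partial_2\varphi(x,t)=w(x)\{w'(t)Q(x-t)-w(t)Q'(x-t)\}$ is even about $t$. Rearranging, for small $\varepsilon$,
$$\frac{w(t+\varepsilon)-w(t-\varepsilon)}{w(t+\varepsilon)+w(t-\varepsilon)}=\frac{w'(t)}{w(t)}\,\frac{Q(\varepsilon)}{Q'(\varepsilon)} . \tag{S9}$$

If $w$ is constant, Proposition 1 places $\varphi$ in family (b).

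Otherwise, note that $Q(\varepsilon)/Q'(\varepsilon)=\varepsilon-\alpha\varepsilon^3/3+O(\varepsilon^5)$. Lemma S2 gives $w''=\alpha w+2\gamma w^3$, and so $w'^2=\eta+\alpha w^2+\gamma w^4$ for some $\eta$. By Lemma S1, equation (S9) also holds with $Q_{\alpha,\gamma\eta}$ in place of $Q$.

Choose $t\in T$ with $w'(t)\neq0$. The two versions of (S9) show that $Q_{\alpha,\gamma\eta}$ and $Q_{\alpha,\kappa}$ have the same logarithmic derivative. They have the same slope at zero, so they coincide, and $\gamma\eta=\kappa$. In particular, $\eta\ne0$.

This is the differential equation in (c). The inequality in (c) follows from the first part of the proof. ∎
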